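# Weighted gradient estimates for parabolic equations with a merely integrable skew-symmetric part

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove global $L^p(w)$ gradient estimates for linear and asymptotically linear parabolic equations whose coefficient matrix has an unbounded skew-symmetric part $D$. They hold for all $1<p<\infty$, for all $w\in A_p$, and on Reifenberg flat domains. We assume only that $D$ is integrable and that its spatial oscillation is small in the $L^1$ mean over parabolic cylinders. The usual hypothesis $D\in L^\infty_t\mathrm{BMO}_x$ is removed, and the exponent $1$ cannot be lowered. For $p$ near $2$, no smallness of the coefficients is needed. The main tool is a parabolic div–curl inequality.

## 1. Introduction

### 1.1. Setting

Let $n\ge2$, let $\Omega\subset\mathbb R^n$ be a bounded domain, and put $\Omega_T=\Omega\times(0,T)$. We write $z=(x,t)$. We study, with zero lateral boundary values, the equations
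$$u_t-\operatorname{div}\mathbb A(z,u,\nabla u)=\operatorname{div}F,\tag{1.1}$$
$$u_t-\operatorname{div}((A+D)\nabla u)=\operatorname{div}F+f.\tag{1.2}$$
Throughout, $\Lambda\ge1$, and the measurable real matrices $A,D$ satisfy
$$A\xi\cdot\xi\ge\Lambda^{-1}|\xi|^2,\qquad |A\xi|\le\Lambda|\xi|,\qquad D^{\mathsf T}=-D,\qquad D\in L^1(\Omega_T).\tag{1.3}$$
The matrix $A$ need not be symmetric. Matrices carry the Hilbert–Schmidt norm.

Let $d(z,z')=\max\{|x-x'|,|t-t'|^{1/2}\}$, with balls $Q_r(z)=B_r(x)\times(t-r^2,t+r^2)$. Lipschitz constants of functions of $z$, the maximal operator $\mathcal M$ and the Muckenhoupt classes $A_p$ all refer to $d$. We write $\langle f\rangle_E$ for the mean of $f$ over $E$. For $\beta>0$ set
$$\operatorname{osc}_{\beta,R}(a)=\sup_{z\in\Omega\times\mathbb R,\ r\le R}\Big(\frac1{|Q_r|}\int_{Q_r(z)\cap\Omega_T}\big|a(y,s)-\langle a(\cdot,s)\rangle_{B_r(x)\cap\Omega}\big|^\beta\,dy\,ds\Big)^{1/\beta}.$$
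Let $[a]_R$ be the same quantity with $\beta=1$ and with the supremum restricted to $B_{2r}(x)\subset\Omega$. Thus $[a]_R\le\operatorname{osc}_{\beta,R}(a)$ for $\beta\ge1$.

The domain is *$(\delta,R_0)$-Reifenberg flat* if for all $x_0\in\partial\Omega$ and $r\le R_0$ there is a unit vector $e$ such that
$$B_r(x_0)\cap\{(x-x_0)\cdot e>\delta r\}\subset B_r(x_0)\cap\Omega\subset\{(x-x_0)\cdot e>-\delta r\}.$$
We always take $\delta\le1/6$. Then both $\Omega$ and its complement fill a fixed proportion of $B_r(x_0)$.

### 1.2. Previous results

* Phan [P1, Theorem 1.1] proved an $L^p(w)$ gradient estimate on $\Omega\times(\bar t,T)$ for (1.1), when $\mathbb A(z,s,\xi)$ is asymptotic to $(A+D)\xi$. He assumes $p>2$, $w\in A_{p/2}$, a $C^1$ boundary and $D\in L^\infty_t\mathrm{BMO}_x$. He also assumes that $\operatorname{osc}_{\beta,R_0}(A+D)$ is small, for an exponent $\beta>2$ that comes from Gehring's lemma.
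* Dong and Phan [DP] dispensed with $L^\infty_t\mathrm{BMO}_x$ in interior, unweighted estimates for the Stokes system. Their $L^p$ estimate requires small oscillation with $\beta>p/(p-1)$.
* Yang, Yang and Yuan [YYY] obtained all $1<p<\infty$ and all $A_p$ weights on rough domains for *elliptic* equations with small BMO coefficients.
* For parabolic equations with *bounded* coefficients, the $A_p$ theory on Reifenberg flat domains is due to Dong–Kim [DK] and Choi–Kim [CK]. See also [N].

The class $L^\infty_t\mathrm{BMO}_x$ is also the setting of [SSSZ, QX, AN]. In that class, the div–curl lemma of [CLMS] applies at each fixed time. Estimates in which the drift appears on the right-hand side are given in [P2].

There is no John–Nirenberg inequality for $\operatorname{osc}_{\beta,R}$, so the exponent $\beta$ matters (see §6.1). To my knowledge, the endpoint $\beta=1$ has not been treated without further assumptions on $D$. At this endpoint $D\nabla u$ need not be integrable, so freezing the coefficients and applying Hölder's inequality does not work.

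### 1.3. Solutions

For $R>0$ put $\rho(x)=\min\{R,\operatorname{dist}(x,\Omega^c)\}$. Following Hajłasz [H], call a measurable $g\ge0$ an *$R$-gradient* of $u$ if, for $z,z'\in\Omega_T$ outside a null set,
$$|u(z)-u(z')|\le d(z,z')\,(g(z)+g(z')),\qquad |u(z)|\le\rho(x)g(z).\tag{1.4}$$
Let $X^p_w$ be the space with norm $\|u\|_{X^p_w}=\inf_g\|g\|_{L^p_w(\Omega_T)}$, and write $X^p$ when $w=1$. Different values of $R$ give equivalent norms; in the theorems we take $R=R_0$.

We will see that $|\nabla u|\le12g$, and that for $1<q<\infty$, on our domains,
$$\{u\in L^q(0,T;W^{1,q}_0):\ u_t\in L^q(0,T;W^{-1,q})\}\ \subset\ X^q\ \subset\ L^q(0,T;W_0^{1,q}),\tag{1.5}$$
with continuous inclusions.

Let $D^k$ be obtained by truncating the entries of $D$ to $[-k,k]$. If $[D]_R<\infty$, Lemma 2.2 shows that
$$B_D(u,v)=\lim_{k\to\infty}\int_{\Omega_T}D^k\nabla u\cdot\nabla v$$
exists for $u\in X^q$ and $v\in X^{q'}$. It equals the ordinary integral whenever $|D||\nabla u||\nabla v|\in L^1$.

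A *solution* of (1.2) is a function $u\in X^q$, for some $q>1$, such that
$$\int_{\Omega_T}(-u\phi_t+A\nabla u\cdot\nabla\phi)+B_D(u,\phi)=\int_{\Omega_T}(f\phi-F\cdot\nabla\phi)\tag{1.6}$$
for all $\phi\in C_c^\infty(\Omega_T)$. It has *zero initial value* if (1.6) holds for all $\phi\in C_c^\infty(\Omega\times[0,T))$. For (1.1), take $f=0$ and replace $A\nabla u$ by $\mathbb A(z,u,\nabla u)-D\nabla u$, which is assumed measurable.

### 1.4. New results

**Theorem 1.** *Let $p,q\in(1,\infty)$ and $M\ge1$. There is $\delta=\delta(n,\Lambda,p,q,M)>0$ with the following property. Assume (1.3), let $\Omega$ be $(\delta,R_0)$-Reifenberg flat, let $[w]_{A_p}\le M$, and suppose that*
$$\operatorname{osc}_{1,R_0}(A)+[D]_{R_0}\le\delta.$$

*(a) For $F,f\in L^p_w(\Omega_T)$, equation (1.2) has a solution with zero initial value such that*
$$\|\nabla u\|_{L^p_w(\Omega_T)}+\|u\|_{X^p_w}\le C\big\||F|+|f|\big\|_{L^p_w(\Omega_T)}.\tag{1.7}$$
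*It is the only solution with zero initial value in $X^p_w\cup X^q$.*

*(b) Suppose that $F,\kappa\in L^p_w(\Omega_T)$ and*
$$|\mathbb A(z,s,\xi)-(A+D)(z)\xi|\le\delta|\xi|+\kappa(z).$$
*Then every solution $u\in X^q$ of (1.1) satisfies, for $0<\bar t<T$,*
$$\|\nabla u\|_{L^p_w(\Omega\times(\bar t,T))}\le C\Big(\big\||F|+\kappa\big\|_{L^p_w(\Omega_T)}+w(\Omega_T)^{1/p}\|u\|_{L^q(\Omega_T)}\Big).\tag{1.8}$$
*If $u$ has zero initial value, this holds with $\bar t=0$ and without the last term.*

*The constants $C$ depend only on $n,\Lambda,p,q,M,\Omega,R_0,T$ and, in (1.8), on $\bar t$.*

**Theorem 2 (no smallness near $p=2$).** *There is $\delta_n>0$, and for each $K$ there is $\varepsilon=\varepsilon(n,\Lambda,K)>0$, such that the following holds. Let $\Omega$ be $(\delta_n,R_0)$-Reifenberg flat, and assume only (1.3) and $[D]_{R_0}\le K$. If $|1/p-1/2|\le\varepsilon$ and $F,f\in L^p(\Omega_T)$, then (1.2) has a unique solution in $X^p$ with zero initial value. It satisfies (1.7) with $w=1$ and $C=C(n,\Lambda,K,\Omega,R_0,T)$.*

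**Theorem 3 (the exponent $1$ is sharp).** *Let $0<\beta<1$ and $p\in(1,\infty)\setminus\{2\}$, and fix $\Omega$ and $T$. For all $\delta,C>0$ there are a bounded skew-symmetric $D$ and a bounded $F$ with the following properties. First, $\operatorname{osc}_{\beta,R}(D)\le\delta$ for every $R$. Second, the energy solution of $u_t-\operatorname{div}((I+D)\nabla u)=\operatorname{div}F$ with zero initial and boundary values satisfies $\|\nabla u\|_{L^p}>C\|F\|_{L^p}$.*

**Theorem 1 contains Phan's theorem.** In his setting, subtract from $D$ its spatial mean over a fixed ball, and modify $\mathbb A$ accordingly. This leaves the equation unchanged and gives $D\in L^2(\Omega_T)$. His weak solutions have $u_t\in L^2(0,T;H^{-1})$ by [CLMS], so they lie in $X^2$ by (1.5). His asymptotic condition gives the bound in (b), with a constant $\kappa$ determined by the asymptotic rate. Bounded $C^1$ domains are Reifenberg flat with arbitrarily small $\delta$, and $A_{p/2}\subset A_p$. Now take $q=2$ in (1.8) and use Poincaré's inequality.

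Compared with [P1], Theorem 1 removes the hypothesis $D\in L^\infty_t\mathrm{BMO}_x$ and lowers $\beta$ to its optimal value. It also allows all $p>1$, all $A_p$ weights, rough boundaries and solutions below the energy class. Examples showing that smallness of the skew part is needed for large $p$, already in the elliptic case, are in [FP].

Apart from textbook facts, the only result we import is the theorem of Choi and Kim for bounded coefficients, stated in §4.

## 2. A parabolic div–curl inequality

Fix $0<R\le\sqrt T$. Put $\Sigma=\mathbb R^n\times(0,T)$ and $\hat Q_r(z)=Q_r(z)\cap\Sigma$. Then $|\hat Q_r(z)|\ge|Q_r|/2$ for $z\in\Sigma$ and $r\le R$. Functions on $\Omega_T$ and their $R$-gradients are extended by zero, so that (1.4) remains true on $\Sigma$. In this section $\Omega$ may be any bounded open set.

**Theorem 4.** *Let $E$ be bounded and skew-symmetric on $\Omega_T$. Let $u,v$ have $R$-gradients $g,h$ with $g,h,gh\in L^1(\Omega_T)$. Then*
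$$\Big|\int_{\Omega_T}E\nabla u\cdot\nabla v\Big|\le C_n[E]_R\int_{\Omega_T}gh.\tag{2.1}$$
*Moreover, for every $\lambda>0$,*
$$\Big|\int_{\Omega_T}E\nabla u\cdot\nabla v\Big|\le4\lambda^2\|E\|_{L^1}+C_n[E]_R\int_{\{\max(g,h)>\lambda\}}gh.\tag{2.2}$$

The proof uses Lipschitz truncation (see [AF], and [KL, DSSV] for parabolic versions). We sum over dyadic levels, as in the atomic decomposition of Hardy spaces. The first step treats Lipschitz functions.

**Lemma 2.1.** *Let $E$ be as above. Let $u,v$ be $1$-Lipschitz on $\Sigma$ with $|u|,|v|\le\rho$, and let $W=\{uv\ne0\}$. Then $|\int E\nabla u\cdot\nabla v|\le C_n[E]_R|W|$.*

*Proof.* Put $\sigma=\min(|u|,|v|)$. This function is $1$-Lipschitz, and $W=\{\sigma>0\}$.

The function $\Psi(a,b)=a^3b/(a^2+b^2)$, with $\Psi(0,0)=0$, is $C^1$, and
$$\Psi_a=\frac{a^2b(a^2+3b^2)}{(a^2+b^2)^2},\qquad a-\Psi_b=\frac{ab^2(3a^2+b^2)}{(a^2+b^2)^2}.$$
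Both expressions are bounded in modulus by $3\min(|a|,|b|)$. Hence
$$V:=u\nabla v-\nabla[\Psi(u,v)]\quad\text{satisfies}\quad|V|\le6\sigma.$$

We next build a partition of unity on $W$. Choose a Lipschitz $\psi\ge0$, supported in $[1/2,2]$, with $\sum_{r\in2^{\mathbb Z}}\psi(s/r)=1$ for $s>0$. For each $r\in2^{\mathbb Z}$, dilate a fixed periodic partition of unity on $\mathbb R^{n+1}$ to get a partition $\{\theta_{r,l}\}_l$ with $|\nabla\theta_{r,l}|\le C/r$ and supports of $d$-diameter less than $r/4$. The functions $\eta=\psi(\sigma/r)\theta_{r,l}$ form a locally finite partition of unity on $W$.

For each $\eta\not\equiv0$, choose $z_\eta\in\Sigma$ with $\eta(z_\eta)\neq0$, and let $Q_\eta=\hat Q_{r/4}(z_\eta)$. Then $\eta$ vanishes outside $Q_\eta$. Since $r/2\le\sigma(z_\eta)\le\rho(x_\eta)$, the cylinder $Q_{r/4}(z_\eta)$ is admissible in the definition of $[E]_R$.

On $Q_\eta$ we have $r/4\le\sigma\le3r$. Thus the sets $Q_\eta$ lie in $W$ and have bounded overlap. Also $|\nabla\eta||V|\le C$.

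Off $W$ we have $|\nabla u||\nabla v|=0$ a.e., and on $W$ we have $\sum\nabla\eta=0$ a.e. Therefore
$$\int E\nabla u\cdot\nabla v=\sum_\eta\int_{Q_\eta}\big(\eta E\nabla u\cdot\nabla v+E\nabla\eta\cdot V\big).$$
Each integrand equals
$$E\nabla(\eta u)\cdot\nabla v-E\nabla\eta\cdot\nabla[\Psi(u,v)].$$
If $E_0$ is a constant skew-symmetric matrix, then $\int_{\mathbb R^n}E_0\nabla f_1\cdot\nabla f_2\,dx=0$ for Lipschitz $f_1,f_2$ with $f_1$ compactly supported. So in each summand we may subtract from $E$ its spatial mean over $B_{r/4}(x_\eta)$, at each time. The summand is then at most $C[E]_R|Q_\eta|$ in modulus. Summing over $\eta$ proves the lemma. ∎

*Proof of Theorem 4.* After removing a null set, $u$ is $2\lambda$-Lipschitz on $\{g\le\lambda\}$. Extend it to $\Sigma$ with the same Lipschitz constant, and truncate the extension between $-\lambda\rho$ and $\lambda\rho$. The resulting function $u^\lambda$ is $2\lambda$-Lipschitz, satisfies $|u^\lambda|\le\lambda\rho$, and equals $u$ a.e. on $\{g\le\lambda\}$.

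Put $\lambda_i=2^i\lambda$ and $u_i=u^{\lambda_{i+1}}-u^{\lambda_i}$ for $i\in\mathbb Z$. Then $u_i$ is $6\lambda_i$-Lipschitz, $|u_i|\le3\lambda_i\rho$, and $u_i=0$ a.e. on $\{g\le\lambda_i\}$. Since $\sum_i\lambda_i1_{\{g>\lambda_i\}}\le2g$, we have
$$u=\sum_iu_i,\qquad u^\lambda=\sum_{i<0}u_i,\qquad\sum_i|\nabla u_i|\le12g.$$
In particular $|\nabla u|\le12g$. If $g\in L^q$, the series converges in $L^q(0,T;W^{1,q}_0)$, which proves the second inclusion in (1.5).

Decompose $v=\sum v_j$ in the same way. Since $gh\in L^1$, the integral in (2.2) is the absolutely convergent sum of the integrals $\int E\nabla u_i\cdot\nabla v_j$.

The terms with $i,j<0$ add up to $\int E\nabla u^\lambda\cdot\nabla v^\lambda$, whose modulus is at most $4\lambda^2\|E\|_{L^1}$. By Lemma 2.1, each remaining term is bounded by
$$C[E]_R\,\lambda_i\lambda_j\,|\{g>\lambda_i,\ h>\lambda_j\}|,$$
and the set appearing here lies in $\{\max(g,h)>\lambda\}$. Summation gives (2.2). Letting $\lambda\to0$ gives (2.1). ∎

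Entrywise truncation is odd and $1$-Lipschitz. Hence $D^k$ is skew-symmetric and $[D^k]_R\le2[D]_R$. Also $D^k\to D$ in $L^1$.

**Lemma 2.2.** *Let $[D]_R<\infty$ and $1<q<\infty$. The limit $B_D(u,v)$ exists for $u\in X^q$ and $v\in X^{q'}$. The convergence is uniform when one argument is fixed and the other ranges over a bounded set.*

*Proof.* Apply (2.2) to $E=D^k-D^l$, for which $[E]_R\le4[D]_R$. Fix $g\in L^q$ and let $\|h\|_{q'}\le1$. The measure of $Z_\lambda=\{\max(g,h)>\lambda\}$ tends to zero as $\lambda\to\infty$, uniformly in $h$. So $\int_{Z_\lambda}gh\le\|g1_{Z_\lambda}\|_q$ also tends to zero uniformly. Choose $\lambda$ large, and then $k,l$ large. The case of fixed $v$ is symmetric. ∎

Multiplication by $\zeta\in C^\infty([0,T])$ is bounded on $X^p_w$, because $(\|\zeta\|_\infty+R\sqrt T\|\zeta'\|_\infty)g$ is an $R$-gradient of $\zeta u$. Moreover $B_D(\zeta u,v)=B_D(u,\zeta v)$.

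## 3. Regularity in time

From now on $\Omega$ is Reifenberg flat and $R\le\min(R_0,\sqrt T)$. Write $\nabla_Ru=(\nabla u,u/R)$.

Let $Q=\hat Q_r(z)$ with $z\in\Omega_T$, $r\le R$ and $B_{2r}(x)\subset\Omega$. A *bump on $Q$* is a $1$-Lipschitz function $\phi\in C_c^\infty(Q)$. A bump satisfies $|\phi|\le r\le\rho$ on $Q$, so $1_Q$ is an $R$-gradient of $\phi$.

**Lemma 3.1.** *Let $u\in L^1(0,T;W^{1,1}_0(\Omega))$ and $0\le m\in L^1(\Omega_T)$. Suppose that $|\int u\phi_t|\le\int_Qm$ for every bump $\phi$ on every such $Q$. Put $G=1_{\Omega_T}(|\nabla_Ru|+m)$. Then $C_n\mathcal MG$ is an $R$-gradient of $u$.*

*Proof.* Let $z\in\Omega_T$, $r\le R$ and $Q=\hat Q_r(z)=B\times I$. We claim that
$$\langle|u-\langle u\rangle_Q|\rangle_Q\le Cr\,\mathcal MG(z).\tag{3.1}$$

If $B_{2r}(x)\not\subset\Omega$, then $u(\cdot,t)$ vanishes on a fixed proportion of $B_{3r}(x)$. Poincaré's inequality gives the stronger bound
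$$\langle|u|\rangle_Q\le Cr\,\mathcal MG(z).\tag{3.2}$$

Otherwise choose $0\le\eta\in C_c^\infty(B)$ with $\int\eta=1$ and $\eta+r|\nabla\eta|\le Cr^{-n}$. Put $U(t)=\int u\eta\,dx$. Poincaré's inequality gives $\langle|u-U|\rangle_Q\le Cr\mathcal MG(z)$.

If $\theta\in C_c^\infty(I)$ and $|\theta'|\le1$, then $c_nr^{n-1}\eta(x)\theta(t)$ is a bump. Hence $|\int_IU\theta'|\le Cr^3\mathcal MG(z)$. Here $\theta'$ ranges over all mean-zero functions in $C_c^\infty(I)$ bounded by $1$. By duality, $\int_I|U-\langle U\rangle_I|\le Cr^3\mathcal MG(z)$. This proves (3.1).

Summing (3.1) over dyadic radii gives, at Lebesgue points,
$$|u(z)-\langle u\rangle_{\hat Q_r(z)}|\le Cr\,\mathcal MG(z).\tag{3.3}$$
Take $r=\rho(x)$. Use (3.2) if $r<R$, and use $|u|\le RG$ if $r=R$. In both cases $|u(z)|\le C\rho(x)\mathcal MG(z)$, which is the second condition in (1.4).

This also gives the first condition when $d(z,z')>R/2$. When $r=d(z,z')\le R/2$, the first condition follows from (3.1), (3.3) and the inclusion $\hat Q_r(z')\subset\hat Q_{2r}(z)$. ∎

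If $u_t=\operatorname{div}H$, we may take $m=|H|$. The maximal theorem then gives the first inclusion in (1.5).

**Lemma 3.2.** *If $1<q\le s<\infty$ and $1/q-1/s<1/(n+2)$, then $X^q\subset L^s(\Omega_T)$ continuously.*

*Proof.* By (1.4), $\langle|u-\langle u\rangle_Q|\rangle_Q\le4r\langle g\rangle_Q$ for $Q=\hat Q_r(z)$, and $|u|\le Rg$. Telescoping with $r_j=2^{-j}R$ gives
$$|u(z)|\le C\sum_{j\ge0}r_j\langle g1_{\Omega_T}\rangle_{Q_{r_j}(z)}.$$
By Young's inequality, the $j$th term has $L^s$ norm at most $Cr_j^{1-(n+2)(1/q-1/s)}\|g\|_q$. These bounds are summable. ∎

The next lemma shows that rescaling time makes a large oscillation small.

**Lemma 3.3.** *For $0<\epsilon\le1/2$, define $\tilde D(x,s)=\epsilon^2D(x,\epsilon^2s)$ on $\Omega_{T/\epsilon^2}$. Then $[\tilde D]_R\le C_n\epsilon[D]_R$.*

*Proof.* Write $o(f,B)=\langle|f-\langle f\rangle_B|\rangle_B$. Let $B=B_r(x)$ with $r\le R$ and $B_{2r}(x)\subset\Omega$. Let $f_*$ be the mollification of $f\in L^1(\Omega)$ at radius $\epsilon r/2$. For $y\in B$,
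$$\epsilon r|\nabla f_*(y)|+\langle|f-f_*|\rangle_{B_{\epsilon r/2}(y)}\le C\,o(f,B_{\epsilon r}(y)).$$
Average over $y\in B$. The average of the second term controls $\langle|f-f_*|\rangle_B$, since $|B\cap B_{\epsilon r/2}(x')|\ge c(\epsilon r)^n$ for $x'\in B$. Poincaré's inequality for $f_*$ then gives
$$o(f,B)\le\frac C{\epsilon|B|}\int_Bo(f,B_{\epsilon r}(y))\,dy.$$

Apply this to $f=D(\cdot,t)$, extended by zero in time, and average over a time interval of length $2\epsilon^2r^2$. Since $B_{2\epsilon r}(y)\subset\Omega$, the right side becomes at most $C\epsilon^{-1}[D]_R$. Multiplying by $\epsilon^2$ gives the claim. ∎

## 4. Uniform estimates for bounded $D$

In this section $D$ is bounded, but no constant depends on $\|D\|_\infty$. Set $A=I$ and $D=0$ for $t\notin(0,T)$. Write $\|\cdot\|_{p,w}$ for the norm of $L^p_w(\Omega\times\mathbb R)$, and put $w'=w^{1-p'}\in A_{p'}$.

By the reverse Hölder inequalities for $w$ and $w'$, there are exponents $1<q_0\le2\le s_0<\infty$, depending only on $n,p,M$, such that
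$$C^{-1}\|f\|_{L^{q_0}(\Omega_T)}\le w(\Omega_T)^{-1/p}\|f\|_{L^p_w(\Omega_T)}\le C\|f\|_{L^{s_0}(\Omega_T)}.\tag{4.1}$$
Here $C$ depends also on $\Omega$ and $T$. The same holds on any bounded time interval.

Let $a$ be a bounded matrix on $\Omega\times\mathbb R$ with $a\xi\cdot\xi\ge\Lambda^{-1}|\xi|^2$. For $\Phi=(\Phi',\Phi_0)\in L^2$, the equation
$$P_au:=u_t-\operatorname{div}(a\nabla u)+R^{-2}u=-\operatorname{div}\Phi'+R^{-1}\Phi_0\tag{4.2}$$
has a unique *energy solution* $u\in L^2(\mathbb R;H^1_0)\cap H^1(\mathbb R;H^{-1})$. If $\Phi=0$ for $t<\tau$, then $u=0$ for $t<\tau$.

The operator $S_a\Phi=\nabla_Ru$ has norm at most $\Lambda$ on $L^2$. Its adjoint is the corresponding operator for $P_a^*=-\partial_t-\operatorname{div}(a^{\mathsf T}\nabla)+R^{-2}$.

Let $N_{p,w}(a)\in[0,\infty]$ be the best constant $N$ in
$$\|S_a\Phi\|_{p,w}\le N\|\Phi\|_{p,w},\qquad \Phi\in L^2\cap L^p_w.$$
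By duality, it is also the best constant for $S_a^*$ in $L^{p'}_{w'}$.

If $a+E$ is another such matrix and $\mathbf E=\operatorname{diag}(E,0)$, then
$$S_{a+E}=S_a-S_a\mathbf ES_{a+E}.\tag{4.3}$$
A Neumann series, convergent in both $L^2$ and $L^p_w$, shows that
$$\|E\|_\infty\max\{\Lambda,N_{p,w}(a)\}\le\tfrac12\quad\Longrightarrow\quad N_{p,w}(a+E)\le2N_{p,w}(a).\tag{4.4}$$

We use the following special case of [CK, Theorem 3.2]. For $\tau\le\infty$, let $\mathcal H_{p,w}(\tau)$ be the closure of the restrictions of $C_c^\infty(\Omega\times\mathbb R)$ to $\{t<\tau\}$ in the norm
$$\||u|+|\nabla u|\|_{L^p_w}+\inf\{\||H|+|h|\|_{L^p_w}:\ u_t=\operatorname{div}H+h\}.$$

**Theorem (Choi–Kim).** *Let $1<p<\infty$ and $[w]_{A_p}\le M$. There are $\gamma,N>0$ depending on $n,\Lambda,p,M$, and $R_1>0$ depending also on $R_0\in(0,1]$, with the following property. Let $\Omega$ be $(\gamma,R_0)$-Reifenberg flat, and let $A$ satisfy the bounds in (1.3) on $\mathbb R^{n+1}$. Suppose that the mean of $|A(y,s)-\langle A(\cdot,s)\rangle_{B_r(x)}|$ over $Q_r(z)$ is at most $\gamma$ whenever $r\le R_0$ and either $B_r(x)\subset\Omega$ or $x\in\partial\Omega$. Then for $R\le R_1$, $\tau\le\infty$ and $\Phi\in L^p_w$, equation (4.2) with $a=A$ has a unique solution in $\mathcal H_{p,w}(\tau)$. It satisfies $\|\nabla_Ru\|_{L^p_w}\le N\|\Phi\|_{L^p_w}$, with both norms taken over $\{t<\tau\}$.*

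**Lemma 4.1.** *There are $\delta_0,N_0>0$, depending only on $n,\Lambda,p,M$, with the following property. If $\Omega$ is $(\delta_0,R_0)$-Reifenberg flat and $\operatorname{osc}_{1,R_0}(A)\le\delta_0$, then $N_{p,w}(A)\le N_0$ for all $R\le R_1(n,\Lambda,p,M,R_0)$.*

*Proof.* We first extend $A$ in space. The set $\partial\Omega$ is null, since it has no density points. For $x\notin\overline\Omega$, let $A(x,t)$ be the mean of $A(\cdot,t)$ over $\Omega\cap B_{2\operatorname{dist}(x,\Omega)}(x)$. This preserves the bounds in (1.3).

Let $x_0\in\partial\Omega$ and $r\le R_0/4$. Choose $x_1\in\Omega\cap B_r(x_0)$, and put $O=\Omega\cap B_{4r}(x_1)$ and $c(t)=\langle A(\cdot,t)\rangle_O$. By the interior density of $\Omega$, the function $|A-c|$ is bounded a.e. on $B_r(x_0)$ by $C$ times the spatial maximal function of $1_O|A-c|$. The $L^2$ maximal theorem and the boundedness of $A$ give
$$\langle|A-c|^2\rangle_{Q_r(x_0,t)}\le C\Lambda\delta_0.$$
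So for small $\delta_0$ the Choi–Kim theorem applies, with $\min(1,R_0/4)$ in place of $R_0$, to each of the pairs $(p,w)$, $(2,1)$ and $(q_0,1)$.

Let $\Phi$ be bounded with bounded support. The solutions for $(p,w)$ and for $(2,1)$ both vanish for sufficiently negative $t$. By (4.1), both lie in $\mathcal H_{q_0,1}(\tau)$ for every finite $\tau$, so they coincide. Hence the weighted estimate holds for the energy solution. Such $\Phi$ are dense in $L^2\cap L^p_w$, which finishes the proof. ∎

**Lemma 4.2.** *Let $u$ be the energy solution of (4.2) with $a=A+D$. Then*
$$\|u\|_{X^p_w}\le C_1\big(\|\nabla_Ru\|_{p,w}+\|\Phi\|_{p,w}\big)\tag{4.5}$$
*in each of the following cases.*

1. *$[D]_R\le\delta_1(n,p,M)$. Here $C_1=C_1(n,\Lambda,p,M)$.*
2. *$w=1$, $3/2\le p\le3$ and $[D]_R\le K$, with $K$ arbitrary. Here $C_1=C_1(n,\Lambda,K)$.*

*The same holds for the adjoint equation, with $(p',w')$ in place of $(p,w)$.*

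*Proof.* Assume that the right side is finite. Since $D$ is bounded, Lemma 3.1 and the weighted maximal theorem show that $u\in X^p_w$.

Let $g\in L^p_w$ be any $R$-gradient of $u$, and test the equation with a bump $\phi$ on $Q$. By (2.1) with $h=1_Q$,
$$\Big|\int u\phi_t\Big|\le\int_Q\big(2\Lambda|\nabla_Ru|+2|\Phi|+C_n[D]_R\,g\big).$$
Apply Lemma 3.1 and the maximal theorem, and take the infimum over $g$. This gives
$$\|u\|_{X^p_w}\le C(n,p,M)\big(\Lambda\|\nabla_Ru\|_{p,w}+\|\Phi\|_{p,w}+[D]_R\|u\|_{X^p_w}\big).\tag{4.6}$$
In case 1 we absorb the last term.

In case 2 the constant in (4.6) depends only on $n$. Put $\tilde u(x,s)=u(x,\epsilon^2s)$. In the equation for $\tilde u_s$, the matrix $D$ is replaced by $\tilde D$, and all other terms gain a factor $\epsilon^2\le1$. So (4.6) holds for $\tilde u$ on $\Omega_{T/\epsilon^2}$, with $[\tilde D]_R\le C_n\epsilon K$ by Lemma 3.3. Choose $\epsilon=\epsilon(n,K)$ small and absorb.

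If $\tilde g$ is an $R$-gradient of $\tilde u$, then $\epsilon^{-1}\tilde g(x,t/\epsilon^2)$ is an $R$-gradient of $u$. This gives (4.5).

The direction of time played no role, so the argument also applies to the adjoint equation. ∎

**Lemma 4.3 (stability).** *Let $D_0,E$ be bounded and skew-symmetric on $\Omega_T$, and put $a_s=A+D_0+sE$. Suppose that (4.5) and its adjoint version hold for all $a_s$, $0\le s\le1$. With $C_n$ from (2.1), assume that*
$$N_{p,w}(a_0)\le N,\qquad C_nC_1^2(N+1)[E]_R\le\tfrac12.$$
*Then $N_{p,w}(a_1)\le2N+1$.*

*Proof.* Put $N_s=N_{p,w}(a_s)$, and suppose first that $N_s<\infty$. Take $\Phi,\Gamma\in L^2$ with $\|\Phi\|_{p,w}=\|\Gamma\|_{p',w'}=1$. Let $\nabla_Ru=S_{a_s}\Phi$ and $\nabla_Rv=S_{a_0}^*\Gamma$. By (4.3),
$$\int S_{a_s}\Phi\cdot\Gamma=\int S_{a_0}\Phi\cdot\Gamma-s\int_{\Omega_T}E\nabla u\cdot\nabla v.$$
By (2.1), Hölder's inequality and (4.5),
$$N_s\le N+C_nC_1^2[E]_R(N+1)(N_s+1)\le N+\tfrac12(N_s+1).$$
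Thus $N_s<\infty$ implies $N_s\le2N+1$. By (4.4), finiteness of $N_s$ therefore propagates from $s=0$ to $s=1$ in steps of fixed length. ∎

## 5. Proofs of Theorems 1 and 2

We now return to $D\in L^1(\Omega_T)$.

**Proposition 5.1.** *Let $[D]_R<\infty$ and $a_k=A+D^k$. Suppose that $\sup_kN_{p,w}(a_k)<\infty$, and that (4.5) and its adjoint version hold for $a_k$, uniformly in $k$. Then, for $F,f\in L^p_w$, equation (1.2) has a solution with zero initial value satisfying (1.7). If $w=1$, it is the only solution with zero initial value in $X^p$.*

*Proof.* Multiplying $u$ by $e^{-t/R^2}$, we may work with (4.2) instead of (1.2).

*Existence.* Extend $\Phi\in L^p_w(\Omega_T)$ by zero. Let $u_k$ be the energy solution for $a_k$ with data $\Phi1_{\{|\Phi|\le k\}}$. It vanishes for $t<0$. By hypothesis it has an $R$-gradient $g_k$ with $\|g_k\|_{L^p_w}\le C\|\Phi\|_{p,w}$.

Along a subsequence, $(u_k,\nabla u_k,g_k)$ converges weakly in $L^p_w(\Omega_T)$ to some $(u,\nabla u,g)$. The conditions (1.4) are preserved by convex combinations and by a.e. limits. By Mazur's lemma, $g$ is an $R$-gradient of $u$. This gives (1.7).

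Fix a test function $\phi$. By (4.1), the $u_k$ are bounded in $X^{q_0}$. Lemma 2.2 therefore gives
$$\sup_k|B_{D^l}(u_k,\phi)-B_D(u_k,\phi)|\to0\qquad(l\to\infty).$$
For fixed $l$, weak convergence gives $B_{D^l}(u_k,\phi)\to B_{D^l}(u,\phi)$. Together these imply $B_{D^k}(u_k,\phi)\to B_D(u,\phi)$. The other terms of the weak formulation pass to the limit directly.

*Uniqueness.* Let $w=1$, and let $u\in X^p$ solve the homogeneous equation with zero initial value. Fix $\psi\in C_c^\infty(\Omega_T)$, and let $v_k$ be the energy solution of $P_{a_k}^*v_k=\psi$. The $v_k$ vanish near $t=T$ and are bounded in $X^{p'}$.

By (1.5) and the equation, $v_k\in L^{p'}(0,T;W_0^{1,p'})$ and $\partial_tv_k\in L^{p'}(0,T;W^{-1,p'})$. For fixed $k$, choose $\phi_j\in C_c^\infty(\Omega\times[0,T))$ converging to $v_k$ in these two norms. To obtain them, reflect at $t=0$, mollify in time, and approximate by finite sums of product functions. By (1.5), $\phi_j\to v_k$ in $X^{p'}$ as well.

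The equation for $u$ reads
$$\langle u,P_{a_k}^*\phi_j\rangle=B_{D^k}(u,\phi_j)-B_D(u,\phi_j).$$
Since $u\in L^p(0,T;W^{1,p}_0)$, the left side tends to $\int u\psi$ as $j\to\infty$. By Lemma 2.2, the modulus of the right side is at most $\epsilon_k\|\phi_j\|_{X^{p'}}$, where $\epsilon_k\to0$ depends only on $u$ and $D$. Hence
$$\Big|\int u\psi\Big|\le\epsilon_k\|v_k\|_{X^{p'}}\to0,$$
and $u=0$. ∎

### Proof of Theorem 1(a)

Take $R=\min(R_0,R_1,\sqrt T)$, and recall that $[D^k]_R\le2\delta$. The constants $\delta_0,\delta_1,N_0,C_1$ depend only on $n,\Lambda,p,M$. So for $\delta$ small in terms of these parameters, Lemmas 4.1–4.3 with $D_0=0$ and $E=D^k$ give
$$N_{p,w}(A+D^k)\le2N_0+1.$$
Proposition 5.1 gives existence and (1.7).

Decrease $q_0$ in (4.1) so that $q_0\le q$. Decrease $\delta$ so that the same argument applies to the pair $(q_0,1)$. We obtain uniqueness in $X^{q_0}$, which contains $X^p_w$ and $X^q$. ∎

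### Proof of Theorem 1(b)

We first linearize. Put $H=\mathbb A(z,u,\nabla u)-(A+D)\nabla u$. Where $\nabla u\ne0$, set
$$\theta=\frac{\delta|\nabla u|}{\delta|\nabla u|+\kappa},\qquad E=\theta\,\frac{H\otimes\nabla u}{|\nabla u|^2}.$$
Elsewhere set $\theta=0$ and $E=0$. With $G=(1-\theta)H$ we have
$$H=E\nabla u+G,\qquad|E|\le\delta,\qquad|G|\le\kappa.$$
So $u$ solves (1.2) with $A+E$ in place of $A$, with $F+G$ in place of $F$, and with $f=0$. For small $\delta$, the matrix $A+E$ satisfies (1.3) with $2\Lambda$, and $\operatorname{osc}_{1,R_0}(A+E)\le3\delta$.

Take $q_0\le q$ and $s_0$ from (4.1). Choose $q_0\le q_1\le\dots\le q_l=s_0$ with $1/q_i-1/q_{i+1}<1/(n+2)$. Take $\delta$ so small that part (a) applies to the linearized equation for $(p,w)$ and for every $(q_i,1)$, with uniqueness in $X^{q_0}$.

Let $u_1\in X^p_w$ be its solution with zero initial value. Then
$$\|u_1\|_{X^p_w}\le C\||F|+\kappa\|_{L^p_w}.$$
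The difference $u_2=u-u_1\in X^{q_0}$ solves the homogeneous equation. If $u$ has zero initial value, then $u_2=0$ and we are done.

In general, choose $0=t_0<t_1<\dots<t_{l+1}=\bar t$. Let $\zeta_i(t)$ be smooth, equal to $0$ near $[0,t_i]$ and equal to $1$ on $[t_{i+1},T]$. Then $\zeta_iu_2$ has zero initial value and solves the equation with right side $\zeta_i'u_2$. Existence in $X^{q_i}$ and uniqueness in $X^{q_0}$ give
$$\|\zeta_iu_2\|_{X^{q_i}}\le C\|u_2\|_{L^{q_i}(\Omega\times(t_i,T))}.$$
For $i<l$, Lemma 3.2 shows that the left side controls the norm of $u_2$ in $L^{q_{i+1}}(\Omega\times(t_{i+1},T))$. By induction and (4.1),
$$\|\nabla u_2\|_{L^{s_0}(\Omega\times(\bar t,T))}\le C\|u_2\|_{L^{q_0}(\Omega_T)}\le C\big(\|u\|_{L^q}+w(\Omega_T)^{-1/p}\|u_1\|_{L^p_w}\big).$$
The second inequality in (4.1) and the bound for $u_1$ now give (1.8). ∎

### Proof of Theorem 2

Call $a$ *$\varepsilon$-good* if $N_{p,1}(a)\le2\Lambda$ whenever $|1/p-1/2|\le\varepsilon$. Since $\|S_a\|_{L^2\to L^2}\le\Lambda$, the Riesz–Thorin theorem gives the following implication.

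$(*)$ If $N_{p,1}(a)\le L$ for both exponents with $|1/p-1/2|=\varepsilon$, then $a$ is $c\varepsilon$-good, where $c=c(L)\in(0,1)$.

Apply Lemma 4.1 to the identity matrix with $p=3$ and $p=3/2$. This fixes $\delta_n$ and $R$. By $(*)$, the matrix $I$ is $\varepsilon_0$-good for some $\varepsilon_0(n)\le1/6$.

Move along the segment from $I$ to $A$ in steps $E$ with $\|E\|_\infty\le1/(4\Lambda)$. Then move along the segment from $A$ to $A+D^k$ in steps $E$ with
$$C_nC_1^2(2\Lambda+1)[E]_R\le\tfrac12.$$
Here $C_1$ comes from case 2 of Lemma 4.2, with $2K$ in place of $K$. The number of steps can be chosen to depend only on $n,\Lambda,K$.

If one matrix in this chain is $\varepsilon$-good, with $\varepsilon\le\varepsilon_0$, then (4.4) or Lemma 4.3 gives $N_{p,1}\le4\Lambda+1$ for the next matrix, in the same range of $p$. By $(*)$, that matrix is $c\varepsilon$-good.

Thus every $A+D^k$ is $\varepsilon$-good for a single $\varepsilon=\varepsilon(n,\Lambda,K)$. Proposition 5.1 completes the proof. ∎

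## 6. Examples and sharpness

### 6.1. The class of coefficients is strictly larger

Let $k_j(t)$ be $4^{-j}$-periodic, equal to $2^j$ on $[0,8^{-j})$ and to $0$ on the rest of the period. For an interval $I$ with $|I|\le4^{-j}$ we have $\int_Ik_j\le2^j|I|\le|I|^{1/2}$. For longer intervals, $\int_Ik_j\le2|I|$.

Hence $k=\sum_{j\ge1}j^{-2}k_j$ satisfies $\int_Ik\le C|I|^{1/2}$ for $|I|\le1$. On the other hand, $\|k_j\|_{L^\beta(I)}$ grows like $2^{j(1-1/\beta)}$. So $k\notin L^\beta(I)$ for every interval $I$ and every $\beta>1$.

Let $D_0(x)$ be nonconstant, Lipschitz and skew-symmetric on $\Omega$, and put $D=\epsilon k(t)D_0(x)$. Then $[D]_{1/2}\le C\epsilon$, so Theorem 1 applies for small $\epsilon$. However, $D\notin L^\infty_t\mathrm{BMO}_x$, and $\operatorname{osc}_{\beta,R}(D)=\infty$ for all $\beta>1$ and $R>0$.

### 6.2. Proof of Theorem 3

The idea is that a shear flow creates fine oscillations in the solution. When $\beta<1$, such a flow can be concentrated on a sparse set of times at little cost in $\operatorname{osc}_{\beta,R}$.

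Let $p>2$, and assume $0\in\Omega$. Write $(x_1,x_2)=(s\cos\vartheta,s\sin\vartheta)$. Fix a nonzero $\chi\in C_c^\infty(\Omega\setminus\{s=0\})$ that is independent of $\vartheta$.

For large $L$, put $t_0=T/2$ and $t_1=t_0+L^{-p}$. Let $k$ be any nondecreasing Lipschitz function with $k=0$ on $[0,t_0]$ and $k=L$ on $[t_1,T]$. Let $\alpha(t)$ equal $t/t_0$ on $[0,t_0]$, $1$ on $[t_0,t_1]$, and $e^{-L^2(t-t_1)}$ on $[t_1,T]$. Define
$$\Theta=\vartheta+k(t)s,\qquad u=\alpha\chi\cos\Theta,\qquad D\xi=\tfrac13k'(t)s^3\,(\xi_2,-\xi_1,0,\dots,0).$$
Then $\operatorname{div}(D\nabla u)=k's\,\partial_\vartheta u$, and therefore
$$u_t-\operatorname{div}((I+D)\nabla u)=\alpha'\chi\cos\Theta-\Delta u=:h.$$

We write $h=\operatorname{div}F$, with constants independent of $L$ and $k$. We use the fact that a bounded function on $\Omega$ is the divergence of a comparably bounded field, obtained by integrating in $x_1$.

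* On $(0,t_0)$, the function $h$ is bounded, so we can take $|F|\le C$.
* On $(t_0,t_1)$, take $F=-\nabla u$. Then $|F|\le CL$.
* On $(t_1,T)$, the terms of order $L^2$ cancel. With $\chi_1=2\chi_s+\chi/s$,
$$h=\alpha\big(L\chi_1\sin\Theta+O(1)\big)=-\operatorname{div}\big(\alpha\chi_1\cos\Theta\,\nabla s\big)+O(\alpha).$$
So we can take $|F|\le C\alpha$.

Since $t_1-t_0=L^{-p}$, we get $\|F\|_{L^p}\le C$.

For $t>t_1$ we have $\partial_su=-\alpha L\chi\sin\Theta+O(\alpha)$. Integration in $\vartheta$ shows that $\int|\chi\sin\Theta|^p\,dx$ is a positive constant independent of $L$. Integrating over $(t_1,t_1+L^{-2})$ gives
$$\|\nabla u\|_{L^p}^p\ge cL^{p-2}.$$
Fix $L$ so large that $\|\nabla u\|_{L^p}/\|F\|_{L^p}$ exceeds the prescribed constant, for every choice of $k$.

It remains to choose $k$. Divide $[t_0,t_1]$ into equal intervals of length $\tau$. Fix $\theta\in(0,1)$. Let $k'=L^{p+1}/\theta$ on the initial fraction $\theta$ of each interval, and $k'=0$ elsewhere. Then $k(t_1)=L$.

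At time $t$, the spatial oscillation of $D$ on $B_r(x)\cap\Omega$ is at most $C\min(r,1)k'(t)$. If $r^2\le\tau$, the $\beta$-mean oscillation on a cylinder of radius $r$ is therefore at most
$$CL^{p+1}\theta^{-1}\sqrt\tau.$$
If $r^2>\tau$, the set $\{k'\ne0\}$ fills at most a fraction $2\theta$ of the cylinder. The $\beta$-mean oscillation is then at most
$$C_\beta L^{p+1}\theta^{1/\beta-1}.$$
Since $\beta<1$, we can choose first $\theta$ and then $\tau$ so that both bounds are at most $\delta$. This proves the theorem for $p>2$.

Finally, after time reversal, the adjoint of the map $F\mapsto\nabla u$ is the same map for the coefficient $-D(x,T-t)$. This coefficient has the same oscillation as $D$. The case $p<2$ follows by duality. ∎
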